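\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{theorem}[proposition]{\sc Theorem}
\newtheorem{definition}[proposition]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\triangleright}
\newcommand{\ls}[1]{\ell(#1)^{\langle 1\rangle}}
\newcommand{\rs}[1]{\ell(#1)^{\langle 2\rangle}}

\begin{document}
\title[Reducing comodule algebras piece by piece]
{Reducing piecewise-trivial principal comodule algebras piece by piece}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajac, Rudnik and Zieli\'nski showed that a principal $H$-comodule algebra
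has a piecewise-trivial reduction along a Hopf ideal $J$ exactly when it has
a piecewise trivialisation whose transition functions and local actions vanish
on~$J$. We give a short direct proof. The reduction is obtained by dividing
each trivial piece by $J$, and one formula restores the pieces from their
reductions. The proof uses neither the Hopf--Galois Reduction Theorem nor
cotensor products. It also allows us to replace the assumption that $H$ is
principal over $H/J$ by the bijectivity of the antipode of~$H/J$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and preliminaries}
\noindent
There are two familiar ways to recognise that the structure group $G$ of a
principal bundle can be cut down to a closed subgroup $G'$. One can find an
equivariant map from the total space to $G'\backslash G$, or one can find
transition functions with values in~$G'$. Both have counterparts for principal
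comodule algebras. The first becomes the Hopf--Galois Reduction Theorem of
G\"unther and Schauenburg \cite{g99,s99}. It is the local model for the
sheaf-theoretic criterion of Fioresi, Latini and Pagani~\cite{flp24}, and
related criteria for compact groups acting on C*-algebras are due to
Wagner~\cite{w26}. The second becomes the main theorem of Hajac, Rudnik and
Zieli\'nski \cite[Theorem~2.5]{hrz}.

The only proof of the latter theorem that we know of is the original one,
which takes nine lemmas. In one direction, it glues homomorphisms defined on
the quantum homogeneous space ${}^{\co H/J}H$, checks that they centralise the
base and respect the Miyashita--Ulbrich action, applies the Hopf--Galois
Reduction Theorem, and then finds a covering of the resulting quotient. In the
other direction, it identifies the given algebra with a cotensor product and
transports the covering using the coflatness of $H$ over~$H/J$.

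The purpose of this note is to dispense with these tools. We prove the
following statement, whose terms are recalled below.

\smallskip
\noindent{\sc Theorem.}
{\em Let $P$ be a principal $H$-comodule algebra, and let $J$ be a Hopf ideal
such that $H/J$ has bijective antipode. Over any given covering of $P^{\co H}$,
a piecewise-trivial $J$-reduction of $P$ exists precisely when $P$ has a
piecewise trivialisation whose transition functions and local actions are zero
on~$J$.}
\smallskip

\noindent
In \cite{hrz}, $H$ is required to be a principal left $H/J$-comodule algebra.
By definition, this includes the bijectivity of the antipode of $H/J$, so the
statement above contains \cite[Theorem~2.5]{hrz}.

We quote only two facts, both from the standard set-up of the subject: the
description of principality by strong connections, and the identification of
trivial comodule algebras with smash products. Neither involves reductions or
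coverings. Everything else is proved here. The tools are adapted from
\cite{d85,hkmz,z14}, and we indicate the origin of each where it appears.

All algebras and their homomorphisms are unital and are defined over a
field~$k$. The letter $H$ denotes a Hopf algebra with coproduct $\Delta$,
counit $\eps$ and bijective antipode~$S$. Comodules are right comodules unless
stated otherwise. We write $\Delta(h)=h_{(1)}\ot h_{(2)}$ and
$\Delta_M(m)=m_{(0)}\ot m_{(1)}$, and call
$M^{\co H}:=\{m\in M\mid\Delta_M(m)=m\ot1\}$ the space of invariants. A
morphism of comodule algebras is a colinear algebra homomorphism. For any
algebra $Q$, the space $\Hom(H,Q)$ of linear maps is an algebra under
$(f*g)(h):=f(h_{(1)})g(h_{(2)})$, with unit~$\eps$.

The rest of this section describes the classical model of the proof and fixes
the definitions. Section~\ref{main} contains the theorem and its proof.
Section~\ref{borel} gives an example in which our construction works but the
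Hopf--Galois Reduction Theorem does not apply.

\subsection{Reductions of classical bundles via local sections}

Let $s_i\colon U_i\to X$ be local sections of a principal $G$-bundle whose
domains cover the base. If the transition functions are $G'$-valued, then the
sets $s_i(U_i)G'$ agree over the overlaps, and their union is a
$G'$-subbundle. Conversely, local sections of a subbundle are local sections
of~$X$. We follow this argument, with the union of subspaces replaced by an
intersection of ideals.

\subsection{Principal comodule algebras and their reductions}

An $H$-comodule algebra $P$ with $B:=P^{\co H}$ is \emph{principal} if the map
$P\ot_BP\to P\ot H$, $p\ot p'\mapsto pp'_{(0)}\ot p'_{(1)}$, is bijective and
the multiplication $B\ot P\to P$ has a left $B$-linear colinear section. We use
this notion only through the following equivalent form
(\cite{bh04}, see also \cite[Section~2]{hkmz} and \cite[Section~2.2]{z14}):
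$P$ is principal if and only if it has a \emph{strong connection}, that is, a
linear map $\ell\colon H\to P\ot P$, $\ell(h)=\ls{h}\ot\rs{h}$, such that
\begin{gather}
\ell(1)=1\ot1,\qquad \ls{h}\rs{h}=\eps(h),\label{sc1}\\
(\id\ot\Delta_P)(\ell(h))=\ell(h_{(1)})\ot h_{(2)},\label{sc2}\\
(\Delta_P\ot\id)(\ell(h))=\ls{h_{(2)}}\ot S(h_{(1)})\ot\rs{h_{(2)}}.\label{sc3}
\end{gather}

For a left $H$-module algebra $A$, the \emph{smash product} $A\rtimes H$ is
$A\ot H$ with the coaction $\id\ot\Delta$ and the product
\begin{equation}\label{smash}
(a\ot h)(a'\ot h')=a\,(h_{(1)}\act a')\ot h_{(2)}h'.
\end{equation}
Its invariants are $A\ot1$, which we identify with~$A$. A
\emph{trivialisation} of a comodule algebra $Q$ is a morphism
$\gamma\colon H\to Q$. Given one, the formula
$h\act a:=\gamma(h_{(1)})\,a\,\gamma(S(h_{(2)}))$ makes $A:=Q^{\co H}$ an
$H$-module algebra, and $a\ot h\mapsto a\gamma(h)$ is an isomorphism
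$A\rtimes H\to Q$ of comodule algebras (see \cite[Chapter~7]{m93}). Under this
isomorphism, $\gamma(h)=1\ot h$, and $\id\ot\eps$ becomes
\begin{equation}\label{egamma}
e_\gamma\colon Q\longrightarrow Q^{\co H},\qquad
e_\gamma(x)=x_{(0)}\gamma(S(x_{(1)})).
\end{equation}

From now on, $J$ is a Hopf ideal of $H$ such that $\bar H:=H/J$ has bijective
antipode, and $q\colon H\to\bar H$ is the quotient map. Every $H$-comodule
algebra is an $\bar H$-comodule algebra via~$q$.

\begin{definition}[cf.\ {\cite[Definition~1.6]{hrz}}]
A \emph{$J$-reduction} of a principal $H$-comodule algebra $P$ is an ideal and
$\bar H$-subcomodule $I\subseteq P$ such that $P/I$ is a principal
$\bar H$-comodule algebra and the quotient map restricts to an isomorphism
$P^{\co H}\to(P/I)^{\co\bar H}$.
\end{definition}

\section{Piecewise-trivial reductions}\label{main}

\subsection{Coverings and transition functions}

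A \emph{covering} of an algebra $P$ is a family of surjective algebra
homomorphisms $\pi_i\colon P\to P_i$, $1\le i\le N$, whose kernels $K_i$ have
zero intersection and generate a distributive lattice under $+$ and~$\cap$.
We put $P_{ij}:=P/(K_i+K_j)$ and write $\pi^i_j\colon P_i\to P_{ij}$ for the
induced maps. Distributivity gives the usual Chinese Remainder Theorem.

\begin{proposition}[cf.\ \cite{cm00}]\label{crt}
If elements $y_i\in P_i$ satisfy $\pi^i_j(y_i)=\pi^j_i(y_j)$ for all $i,j$,
then there is $x\in P$ with $\pi_i(x)=y_i$ for all~$i$.
\end{proposition}
\begin{proof}
Suppose that $\pi_i(x)=y_i$ for $i<n$, and let $\pi_n(x')=y_n$. Then
$x-x'\in\bigcap_{i<n}(K_i+K_n)=\bigl(\bigcap_{i<n}K_i\bigr)+K_n$. Write
$x-x'=u+v$ accordingly. Then $\pi_i(x-u)=y_i$ for $i\le n$, and we conclude
by induction.
\end{proof}

\begin{definition}[\cite{hkmz,hrz}]
Let $P$ be an $H$-comodule algebra, and let $\{B\to B_i\}_i$ be a covering of
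$B:=P^{\co H}$. We call $P$ \emph{piecewise trivial} over this covering if the
maps $B\to B_i$ extend to surjective morphisms $\pi_i\colon P\to P_i$, where
$P_i^{\co H}=B_i$ and each $P_i$ has a trivialisation~$\gamma_i$. If, in
addition, $\{\pi_i\}_i$ is a covering of $P$, we call $\{\gamma_i\}_i$ a
\emph{piecewise trivialisation} of $P$ over $\{B\to B_i\}_i$.
\end{definition}

The trivialisations $\gamma_i$ define \emph{local actions} $\act_i$ of $H$ on
$B_i$ and \emph{transition functions} $T_{ij}\colon H\to P_{ij}$ by
\begin{equation}
h\act_i b:=\gamma_i(h_{(1)})\,b\,\gamma_i(S(h_{(2)})),\qquad
T_{ij}:=(\pi^i_j\circ\gamma_i)*(\pi^j_i\circ\gamma_j\circ S).
\end{equation}
When computing in $P_{ij}$, we omit $\pi^i_j$ and $\pi^j_i$. The values of
$T_{ij}$ are invariant, since the coaction sends $T_{ij}(h)$ to
$\gamma_i(h_{(1)})\gamma_j(S(h_{(4)}))\ot h_{(2)}S(h_{(3)})=T_{ij}(h)\ot1$.

Here is the precise form of the theorem.

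\begin{theorem}\label{mainthm}
Let $P$ be a principal $H$-comodule algebra, let $\{B\to B_i\}_{1\le i\le N}$
be a covering of $B:=P^{\co H}$, and let $J$ be a Hopf ideal such that $H/J$
has bijective antipode. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a $J$-reduction $I$ of $P$ such that the $H/J$-comodule
algebra $P/I$ is piecewise trivial over $\{B\to B_i\}_i$.
\item[(b)] There is a piecewise trivialisation of $P$ over $\{B\to B_i\}_i$
such that $T_{ij}(J)=0$ and $J\act_iB_i=0$ for all $i,j$.
\end{enumerate}
\end{theorem}

\subsection{A direct proof of the theorem}

We begin with (b)$\Rightarrow$(a), for which one lemma suffices. Its statement
is a special case of \cite[Theorem~3.3]{hkmz}, but we prove it from scratch
and without pullbacks. The first step applies Doi's averaging formula for
total integrals \cite{d85} once for each piece, to maps that are colinear only
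on that piece. The second step is a version of the telescoping sum that
Zieli\'nski used for cocommutative $H$ in \cite[Section~3]{z14}
(cf.\ \cite[Lemma~3.2]{hkmz}).

\begin{lemma}\label{glue}
Let $\pi_i\colon Q\to Q_i$, $1\le i\le N$, be surjective morphisms of
$H$-comodule algebras with $\bigcap_i\ker\pi_i=0$. If each $Q_i$ has a
trivialisation $\gamma_i$, then $Q$ is principal.
\end{lemma}
\begin{proof}
First we lift the maps $\gamma_i$ colinearly. Choose linear maps
$g_i\colon H\to Q$ with $\pi_i\circ g_i=\gamma_i$ and $g_i(1)=1$. For
$f\in\Hom(H,Q)$, put
\begin{equation}
(\Av_if)(h):=f(h_{(1)})_{(0)}\;g_i\bigl(S(f(h_{(1)})_{(1)})\,h_{(2)}\bigr).
\end{equation}
This operation preserves the condition $f(1)=1$ and has two further properties.
\begin{itemize}
\item The map $\pi_i\circ\Av_if=(e_{\gamma_i}\circ\pi_i\circ f)*\gamma_i$ is
colinear, because $e_{\gamma_i}$ has invariant values.
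\item If $\pi_j\circ f$ is colinear, then $\pi_j\circ\Av_if=\pi_j\circ f$,
because the left-hand side sends $h$ to
$\pi_j\bigl(f(h_{(1)})\,g_i(S(h_{(2)})h_{(3)})\bigr)=\pi_j(f(h))$.
\end{itemize}
Hence $\beta_i:=\Av_N\cdots\Av_1g_i$ satisfies $\beta_i(1)=1$ and
$\pi_i\circ\beta_i=\gamma_i$, and every $\pi_j\circ\beta_i$ is colinear. As $Q$
embeds in $\bigoplus_jQ_j$, the map $\beta_i$ is itself colinear.

Now define
\begin{gather}
\theta_i:=\eps-(\beta_i\circ S)*\beta_i,\qquad
\alpha_i:=\theta_1*\dots*\theta_{i-1}*(\beta_i\circ S),\\
\ell(h):=\sum_{i=1}^N\alpha_i(h_{(1)})\ot\beta_i(h_{(2)}).
\end{gather}
Each $\theta_i$ has values in the ideal $\ker\pi_i$, so
$\theta_1*\dots*\theta_N=0$. Therefore,
\begin{equation}
\sum_i\alpha_i*\beta_i=\sum_i\theta_1*\dots*\theta_{i-1}*(\eps-\theta_i)
=\eps-\theta_1*\dots*\theta_N=\eps.
\end{equation}
Together with $\theta_i(1)=0$, this gives~\eqref{sc1}. The colinearity of the
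maps $\beta_i$ gives~\eqref{sc2}. For \eqref{sc3}, we work in the convolution
algebra $\Hom(H,Q\ot H)$, identifying $Q$ with $Q\ot1$. Let $U(h):=1\ot h$, so
that $U^{-1}(h)=1\ot S(h)$. Since $\beta_i$ is colinear,
\begin{equation}
\Delta_Q\circ\beta_i=\beta_i*U,\qquad
\Delta_Q\circ\beta_i\circ S=U^{-1}*(\beta_i\circ S).
\end{equation}
As $\Delta_Q$ is an algebra homomorphism, we get
$\Delta_Q\circ\theta_i=U^{-1}*\theta_i*U$, and then
$\Delta_Q\circ\alpha_i=U^{-1}*\alpha_i$. This says that
$\Delta_Q(\alpha_i(h))=\alpha_i(h_{(2)})\ot S(h_{(1)})$, which
gives~\eqref{sc3}.
\end{proof}

The reducing ideal can now be written down.

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(a)}]
Identify $P_i$ with $B_i\rtimes H$ by means of $\gamma_i$, and put
$e_i:=e_{\gamma_i}\circ\pi_i$, so that $\pi_i(p)=e_i(p_{(0)})\ot p_{(1)}$.
Since $J\act_iB_i=0$, the algebra $B_i$ is an $\bar H$-module algebra, and
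\eqref{smash} shows that
\begin{equation}
\rho_i:=(\id\ot q)\circ\pi_i\colon P\longrightarrow B_i\rtimes\bar H
\end{equation}
is a surjective morphism of $\bar H$-comodule algebras. It extends $B\to B_i$.
Set
\begin{equation}\label{ideal}
I:=\bigcap_i\ker\rho_i.
\end{equation}
By Lemma~\ref{glue} applied to the induced maps $P/I\to B_i\rtimes\bar H$, the
$\bar H$-comodule algebra $P/I$ is principal. The same maps show that it is
piecewise trivial over the given covering, once we know that
$B\to(P/I)^{\co\bar H}$ is bijective.

This map is injective because the kernels of the maps $B\to B_i$ have zero
intersection. To prove surjectivity, let $p+I$ be invariant. Then each
$\rho_i(p)$ is invariant, that is,
\begin{equation}\label{inv}
\rho_i(p)=e_i(p_{(0)})\ot q(p_{(1)})=e_i(p)\ot1.
\end{equation}
Since $T_{ij}$ factors through $q$ and $T_{ij}(1)=1$, we obtain from
\eqref{egamma} and \eqref{inv} that, in~$P_{ij}$,
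\begin{equation}
e_j(p)=\pi_i(p_{(0)})\,\gamma_i(S(p_{(1)}))\,\gamma_i(p_{(2)})\,
\gamma_j(S(p_{(3)}))=e_i(p_{(0)})\,T_{ij}(p_{(1)})=e_i(p).
\end{equation}
Proposition~\ref{crt} yields $b\in P$ with $\pi_i(b)=e_i(p)\in B_i$ for
all~$i$. As $P$ embeds in $\bigoplus_iP_i$, the element $b$ lies in~$B$.
Finally, $\rho_i(b)=\rho_i(p)$ for all $i$ by \eqref{inv}, so $p+I=b+I$.
\end{proof}

The converse needs two lemmas. The first is a small part of Schneider's
structure theorem \cite{s90}, proved as in
\cite[Lemma~3.1 and Proposition~3.4]{hkmz}. By a \emph{Hopf module} over $P$
we mean a right $P$-module and $H$-comodule $M$ with
$\Delta_M(mp)=m_{(0)}p_{(0)}\ot m_{(1)}p_{(1)}$.

\begin{lemma}\label{hopf}
Let $P$ be a principal $H$-comodule algebra and $B:=P^{\co H}$.
\begin{enumerate}
\item Every Hopf module $M$ over $P$ satisfies $M=M^{\co H}P$.
\item On ideals $K\subseteq P$ that are subcomodules, $K\mapsto K\cap B$ is an
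injective lattice homomorphism, and $(P/K)^{\co H}=B/(K\cap B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be a strong connection. By \eqref{sc3},
\begin{equation}
s(m):=m_{(0)}\ls{m_{(1)}}\ot\rs{m_{(1)}}\in M^{\co H}\ot P
\end{equation}
for all $m\in M$. Multiplying the two legs returns $m$ by \eqref{sc1}, which
proves~(1).

We may assume that $P\ne0$ and choose a linear functional $\omega$ on $P$ with
$\omega(1)=1$. Then $(\id\ot\omega)\circ s$ is a projection of $M$ onto
$M^{\co H}$ that commutes with maps of Hopf modules. Hence a surjection of Hopf
modules is surjective on invariants. For $P\to P/K$, this gives the formula for
$(P/K)^{\co H}$. For $K\oplus K'\to K+K'$, it shows that $K\mapsto K\cap B$
preserves sums. This map clearly preserves intersections, and it is injective
because $K=(K\cap B)P$ by~(1).
\end{proof}

The second lemma recovers $\pi_i$ from $\rho_i$. It is the usual prolongation
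(cf.\ \cite[Lemmas~2.10 and~2.11]{hrz}) written in a trivialisation.

\begin{lemma}\label{lift}
Let $P$ be an $H$-comodule algebra, and let $A$ be an $\bar H$-module algebra,
on which $H$ acts via~$q$. Every morphism $\rho\colon P\to A\rtimes\bar H$ of
$\bar H$-comodule algebras equals $(\id\ot q)\circ\pi$ for a morphism
$\pi\colon P\to A\rtimes H$ of $H$-comodule algebras.
\end{lemma}
\begin{proof}
Put $e:=(\id\ot\eps)\circ\rho$ and $\pi(p):=e(p_{(0)})\ot p_{(1)}$. The map
$\pi$ is unital and colinear, and $(\id\ot q)\circ\pi=\rho$ because $\rho$ is
colinear. Applying $\id\ot\eps$ to $\rho(pp')=\rho(p)\rho(p')$ gives
$e(pp')=e(p_{(0)})\,(p_{(1)}\act e(p'))$. Therefore,
\begin{equation*}
\pi(pp')=e(p_{(0)})\,\bigl(p_{(1)}\act e(p'_{(0)})\bigr)\ot p_{(2)}p'_{(1)}
=\pi(p)\pi(p').\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)}]
Let $r\colon P\to\bar P:=P/I$ be the quotient map. By assumption, the maps
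$B\to B_i$ extend to surjective morphisms
$\bar\pi_i\colon\bar P\to B_i\rtimes\bar H$. Lemma~\ref{lift} provides
morphisms $\pi_i\colon P\to B_i\rtimes H$ with
\begin{equation}\label{square}
(\id\ot q)\circ\pi_i=\bar\pi_i\circ r.
\end{equation}
Since $\pi_i(B)\subseteq B_i\ot1$, equation \eqref{square} shows that $\pi_i$
also extends $B\to B_i$. Viewing $B_i\rtimes H$ as a Hopf module over $P$ via
$\pi_i$, we get $B_i\rtimes H=B_i\,\pi_i(P)=\pi_i(P)$ from
Lemma~\ref{hopf}(1). Moreover, $\ker\pi_i\cap B$ equals
$L_i:=\ker(B\to B_i)$. The ideals $L_i$ have zero intersection and generate a
distributive lattice, so the same holds for the ideals $\ker\pi_i$ by
Lemma~\ref{hopf}(2). Thus the maps $\gamma_i(h):=1\ot h$ form a piecewise
trivialisation of $P$ over the given covering. Its local actions are those
defining $B_i\rtimes H$. They factor through $q$, so $J\act_iB_i=0$.

Let $\bar T_{ij}\colon\bar H\to\bar P_{ij}$ be the transition functions of the
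trivialisations $\bar\gamma_i(\bar h):=1\ot\bar h$. By \eqref{square}, the map
$r$ induces an algebra homomorphism $r_{ij}\colon P_{ij}\to\bar P_{ij}$ that
sends $\gamma_i(h)$ to $\bar\gamma_i(q(h))$ and $\gamma_j(h)$ to
$\bar\gamma_j(q(h))$. Hence
\begin{equation}
r_{ij}\circ T_{ij}=\bar T_{ij}\circ q.
\end{equation}
By Lemma~\ref{hopf}(2) applied to $P$ and to $\bar P$, both $P_{ij}^{\co H}$
and $\bar P_{ij}^{\co\bar H}$ equal $B/(L_i+L_j)$, and $r_{ij}$ restricts to
the identity of this algebra. Since $T_{ij}$ has invariant values, it follows
that $T_{ij}(J)=0$.
\end{proof}

\section{Reductions to a Borel subgroup}\label{borel}
\noindent
We close by showing that our hypothesis on $J$ is strictly weaker than that
of~\cite{hrz}. Let $k=\mathbb{C}$ and $H=\mathcal{O}(G)$ with
$G=SL(2,\mathbb{C})$, and let $J$ be the ideal of the subgroup $G'$ of upper
triangular matrices. The antipode of $H/J$ is an involution, so
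Theorem~\ref{mainthm} applies. On the other hand, $G'\backslash G$ is a
projective line, so the algebra ${}^{\co H/J}H$ of left invariants
is~$\mathbb{C}$. The left canonical map is therefore
\begin{equation}
H\ot H\longrightarrow H/J\ot H,\qquad
x\ot y\longmapsto q(x_{(1)})\ot x_{(2)}y.
\end{equation}
For $0\ne c\in J$, it annihilates the non-zero element
$c_{(1)}\ot S(c_{(2)})$. Thus $H$ is not a principal left $H/J$-comodule
algebra.

Now take $P=H$ and $N=1$. Each $g\in G$ defines a trivialisation by
$\gamma(h)(x):=h(g^{-1}x)$. Condition~(b) holds because $T_{11}=\eps$ and $H$
acts on $B=\mathbb{C}$ by the counit. The reduction \eqref{ideal} is the ideal
of the coset $gG'$, so there are infinitely many $J$-reductions. There is,
however, only one algebra homomorphism ${}^{\co H/J}H\to P$. Hence these
reductions cannot be classified by homomorphisms from the quantum homogeneous
space, as they are in the Hopf--Galois Reduction Theorem.

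\end{document}
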